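# Homoclinic modulation of scars in the stadium billiard: an asymptotic law

Claude

*Autonomous unpublished manuscript*

**Abstract.** The intensity of scar functions on the horizontal orbit of the stadium is known numerically to oscillate with the wave number $k$, at frequencies equal to homoclinic actions. We prove an asymptotic law for this effect when the averaging time is within a constant of the Ehrenfest time. The relative modulation is $k^{-1/2}(\ln k)^{-3}$ times an absolutely convergent sum over all homoclinic orbits. The proof controls diffraction at the curvature jumps and near-glancing rays, and needs no genericity assumption. The modulation comes from the norm of the scar function, so that a quantized circuit lowers the intensity on the periodic orbit while raising it at its own homoclinic points.

## 1 Introduction

Some eigenfunctions of the stadium billiard are unusually intense along unstable periodic orbits (POs). This was seen by McDonald and Kaufman [1] and explained by Heller [2] through the repeated returns of a wave packet launched on the orbit. The part of the packet that escapes can come back along homoclinic orbits. Ozorio de Almeida [3] quantized these circuits, and Tomsovic and Heller [4] and Kaplan and Heller [5] wrote the late returns as a sum over them.

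Borondo, Wisniacki, Vergini and Benito [6], continuing [7], looked for this effect in scar functions of the horizontal PO. They found numerically that the intensity oscillates with $k$, weakly on the PO and strongly at the two primary homoclinic points. The frequencies were the two primary homoclinic actions. They attributed the oscillation on the PO to the returning wave, and gave no law for its amplitude.

The most complete later theory is that of Vergini and co-workers [8, 9], which expresses matrix elements of scar functions and autocorrelations through homoclinic invariants. The term that a regular orbit contributes to the autocorrelation below is the one in [4, 5, 8, 9]. These are formal semiclassical derivations. The closest rigorous results concern smooth systems, and either stop before the homoclinic return [10], work near a hyperbolic set [11], or treat open systems [12].

In the stadium the size of the error is a real issue. A homoclinic return has amplitude $k^{-1/2}$, whereas diffraction at the curvature jumps, studied for the trace formula in [13], makes geometrical optics wrong by $k^{-1/4}$ in norm. The tails of the packet also reach rays that almost graze the wall.

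This paper proves the modulation law with a remainder smaller than the effect. To our knowledge it is the first such proof for the stadium. It includes the orbits that hit the curvature jumps, fixes the scale and sign of the effect observed in [6], and corrects its interpretation at large $k$.

Section 2 defines the model and Section 3 gives the classical estimates. Section 4 states and proves the results, and Section 5 discusses them.

## 2 Model

Let $\Omega$ be the stadium bounded by unit semicircles centred at $(\pm1,0)$ and by the walls $y=\pm1$, with Dirichlet conditions. The four points where arcs meet walls are the *junctions*. All functions are symmetrized under $\mathbf r\to-\mathbf r$, and lines related by this symmetry are identified. The scar functions are also even in $y$, so they live on the desymmetrized billiard of [6].

The horizontal PO has length $L=4$, and $k\to\infty$ through the Bohr–Sommerfeld values

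$$kL\in 2\pi\left(\mathbb N+\tfrac34\right).\tag{1}$$

States are solutions of $\partial_t^2u=\Delta u$, with the conserved product

$$(w|u)=\frac1{2k^2}\int_\Omega\left(\nabla\bar w\cdot\nabla u+\partial_t\bar w\,\partial_tu\right).$$

We write $U(t)$ for the time evolution multiplied by $e^{ikt}$. The letters $K$ and $c$ denote positive constants.

Fix a smooth even $\rho\ge0$ supported in $(-\frac12,\frac12)$, with $\int\rho^2=1$, and put $R=\rho*\rho$. With $\omega=(\cos\theta,\sin\theta)$, a *beam* is the exact free wave

$$v[a,\Psi]=\Big(\frac k{2\pi}\Big)^{1/2}\int a(\theta)\rho(\Phi)e^{ik\Phi}d\theta,\qquad \Phi=\mathbf r\cdot\omega+\Psi(\theta)-t.\tag{2}$$

It is concentrated on the lines of direction $\theta$ and angular momentum $b=\mathbf r\times\omega=\Psi'(\theta)$. On such a line $\Phi''=-d$, where $d$ is the signed distance past the focus.

A beam lying inside $\Omega$ at $t=0$ defines a state, after its $O(k^{-\infty})$ tails are cut off. If one of two beams lies inside $\Omega$, Plancherel's formula gives

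$$(v_1|v_2)=\int\bar a_1a_2\,R(\Psi_2-\Psi_1)\,e^{ik(\Psi_2-\Psi_1)}d\theta+O\!\left(k^{-1}\|a_1\|_2\|a_2\|_2\right).\tag{3}$$

Time reversal acts by $(a,\Psi)\to(\bar a,-\Psi)$ and is denoted by a star.

Let $g=g^*$ be the Gaussian pulse on the PO, with $\Psi=0$ and $a=(\sqrt2k/\pi)^{1/4}e^{-k\theta^2/\sqrt2}$ near $\theta=0$. The scar function and its intensity at the fixed point P are

$$\phi=\int_{-T}^Tf(t)\,U(t)g\,dt,\qquad f(t)=\cos\frac{\pi t}{2T},\qquad H(\mathrm P)=\frac{|(g|\phi)|^2}{(\phi|\phi)}.$$

This is the filter of [6], applied to a packet as in [14]. The Husimi probe sits at the centre of the table rather than on the wall. Extending $f$ by zero and putting $C(t)=(g|U(t)g)$, we have

$$(g|\phi)=\int fC,\qquad(\phi|\phi)=\int(f*f)\,C.\tag{4}$$

All moments of $i\partial_t-k$ in the state $g$ are bounded. Using the Schrödinger evolution at unit speed and the $L^2$ product therefore changes $C(t)$ by only $O((1+|t|)/k)$, which affects none of the results.

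## 3 Classical dynamical aspects

Near the PO the return map on lines is

$$m=b-\sin\theta,\qquad\theta_1=\theta-2\arcsin m,\qquad b_1=m-\sin\theta_1.$$

Its fixed point $\mathrm P=(0,0)$ has multipliers $\Lambda^{\pm1}$, where $\Lambda=e^{\lambda L}=3+2\sqrt2$. We define the Ehrenfest time by $t_E=(\ln k)/2\lambda$, which differs from that of [6] by a constant.

The local unstable manifold is $b=\Psi_u'(\theta)$, with $\Psi_u$ even and analytic, $\Psi_u(0)=0$ and $\Psi_u''(0)=-\sqrt2$. The local stable manifold has $\Psi_s=-\Psi_u$. Let $x(\theta)$ be the odd coordinate on the unstable manifold in which the map is $x\to\Lambda x$, normalized by $x'(0)^2=2\sqrt2$. The same function gives a coordinate $\xi$ on the stable manifold. "Local" means $|x|,|\xi|<\Lambda x_0$, with $x_0$ small and fixed.

A *segment* of a homoclinic orbit $h$ runs from a local point $x\neq0$ to a local point $\xi$. Its optical length $\ell$ is its length between the feet of the perpendiculars from the origin, plus the values of $\Psi_u$ at both ends. The following quantities do not depend on the segment:

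- the action $S_h=\ell-L\times(\text{number of arc reflections})$;
- the number $N_h$ of reflections on the straight walls;
- the Lazutkin invariant $\mathcal L_h=|x\xi\;\partial_x\wedge\partial_\xi|$, where $\partial_x$ is transported to the end point and area is $d\theta\wedge db$.

The orbit is *regular* if it misses the junctions, and *singular* otherwise. Only regular orbits need $N_h$ and $\mathcal L_h$, and a junction is counted as part of the arc. For each $h$ we fix a reference segment $(x_h,\xi_h,\ell_h)$ with $x_0/\Lambda<|x_h|,|\xi_h|\le x_0$.

Given a time $s$, let $Q$ denote any bound of the form $\exp(K5^{s/4})$. Products and powers of such bounds are of the same form. They will suffice because $5<\Lambda$.

**Lemma 1.** *There is a set $Z$ of at most $Q$ values of $x$ with the following property. On each complementary interval, the rays of the local unstable manifold share an itinerary that avoids the junctions until all have travelled for time $s+1$. Their chords form at most $Q$ families, and on each family:*

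*(i) $b=\Psi'(\theta)$ and $|d\theta/dx|\ge c$, and the derivatives of $\Psi$ and $x(\theta)$ of any fixed order are at most $Q$;*

*(ii) at both ends of a chord, $|d|$ and the cosine of the angle of incidence are at least $1/Q$; moreover $d>0$ at the end, while $d<0$ at the start exactly when the start is on an arc;*

*(iii) near P, $\Psi''-\Psi_s''\le-2$.*

*Proof.* We use Bunimovich's defocusing argument [15], with the straight walls unfolded. Let $m$ be the angular momentum about the centre of the current disc. Then $m'=dm/d\theta$ is the position of the focus relative to the midpoint of the chord of that disc. Initially $m'<0$.

A reflection at incidence angle $\varphi$ preserves $m$ and sends $\theta$ to $\theta_1=\theta+\pi-2\arcsin m$. If $m'\le0$, then $d\theta_1/d\theta=1-2m'/\cos\varphi\ge1$. The new focus lies between $\frac12\cos\varphi$ and $\cos\varphi$ from the wall, on a chord of length at least $2\cos\varphi$.

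A crossing to the other arc moves the centre by a vector $\mathbf D$ with $\mathbf D\cdot\omega\ge0$, and lowers $m'$ by $\mathbf D\cdot\omega$. So $m'\le0$ persists. This gives the signs in (ii) and shows that $|d|$ is at least half the cosine at the last arc reflection. It also gives (iii), since $\Psi''\le-\cos\theta$ near P.

Suppose a ray reaches an arc after a crossing, with $\cos\varphi=\epsilon$ small. Its chord in the disc has length $2\epsilon$ and cuts off a junction. The ray therefore has slope $O(\epsilon)$ and stays within $O(\epsilon)$ of the wall throughout the crossing. At the previous arc $|m|\ge1-K\epsilon$, that is, $\cos^2\varphi\le K\epsilon$. The same holds if the ray meets a straight wall with slope $\epsilon$.

Thus the cosine is at worst squared, up to a constant, in each crossing. A crossing takes time at least 2, so all cosines exceed $1/Q_0$, where $Q_0=\exp(K4^{s/4})$.

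Treat each crossing, and each run of reflections on one arc, as one step. There are $O(s+1)$ steps. A run contains $O(Q_0)$ reflections, so the explicit formulas above bound the derivatives of each step by $Q_0^K$.

In a run, the $n$th reflection point on the full circle has polar angle $\theta-\arcsin m+(n-1)(\pi-2\arcsin m)$. This is monotone in $\theta$ with variation $O(n)$, so it passes a junction $O(n)$ times. In a crossing, each of the $O(s+1)$ relevant images of a junction is hit by at most one ray, because the rays are diverging there.

Each step thus cuts an interval into at most $Q_0^K$ pieces. Composing the steps gives bounds $Q_0^{K(s+1)}\le Q$. ∎

In particular, at most $Q$ orbits have $\ell_h\le s$, and $\mathcal L_h\ge c$ for regular orbits.

## 4 Quantum mechanical aspects

### 4.1 Results

The recurrences along the PO itself [2] give

$$C_0(t)=\sum_{n\in\mathbb Z}\frac{R(t-nL)}{\sqrt{\cosh n\lambda L}},\qquad\bar C=\int C_0,\qquad H_0(T)=\frac{\left(\int fC_0\right)^2}{\int(f*f)C_0}\sim\frac{\bar C}{T}.$$

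With $\gamma(X)=X^{1/2}e^{-X^2/2}$, define the weights

$$B_h=\sum_{n,m\ge0}\gamma\big(\sqrt k|x_h|\Lambda^{-n}\big)\,\gamma\big(\sqrt k|\xi_h|\Lambda^{-m}\big)\int R\big(t-\ell_h-(n+m)L\big)\,(2T-t)_+^3\,dt.$$

For bounded $T-t_E$ and large $k$, each $B_h$ lies between two positive constants. Asymptotically it depends only on $T-t_E$ and on $t_E$ modulo $L$.

**Theorem 1.** *(a) Let $\epsilon>0$. If $1\le T\le(2-\epsilon)t_E$, then $(g|\phi)=\int fC_0+O(k^{-3/5})$. If also $T\le(1-\epsilon)t_E$, then $H(\mathrm P)=H_0\,[1+O(k^{-3/5})]$.*

*(b) Uniformly for bounded $T-t_E$,*

$$\frac{H(\mathrm P)}{H_0}=1-\frac{\sqrt2\,\pi^2}{12\,\bar C}\;\frac1{k^{1/2}T^3}\Big[\sum_hB_h\,\mathrm{Re}\big(A_he^{ikS_h}\big)+o(1)\Big].\tag{5}$$

*The sum runs over all homoclinic orbits and converges absolutely and uniformly. The constants $A_h$ are independent of $k$ and $T$, and for regular orbits $A_h=(-1)^{N_h}\mathcal L_h^{-1/2}$.*

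A regular circuit is *quantized* when $kS_h-\pi N_h\in2\pi\mathbb Z$. In view of (1), the two conditions of [6] have this form, with $(S_h,N_h)=(-3.368+L,\,1)$ and $(-2.991,\,0)$.

Now let $h$ be regular, let $z$ be its point $x_h$, and let $b=\Psi_-'(\theta)$ be the branch of the stable manifold through $z$. Put $2\beta_z=\Psi_-''-\Psi_u''$ at $z$, which is positive by Lemma 1(iii) and time reversal.

The probe $g_z$ is the beam with $a=(k\beta_z/\pi)^{1/4}e^{-k\beta_z(\theta-\theta_z)^2/2}$. Its phase $\Psi$ is quadratic, agrees with $\Psi_u$ to first order at $z$, and has $\Psi''=\Psi_u''+\beta_z$. Put $H(z)=|(g_z|\phi)|^2/(\phi|\phi)$.

**Theorem 2.** *Uniformly for bounded $T-t_E$,*

$$H(z)=\frac1{k^{1/2}T^3}\Big[\big|Y_++Y_-e^{i(kS_h-\pi N_h)}\big|^2+o(1)\Big].\tag{6}$$

*Here $Y_\pm$ lie between two positive constants and depend only on $T-t_E$ and on $t_E$ modulo $L$.*

### 4.2 Two estimates

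**Lemma 2.** *Let $a$ be supported inside $I=(\theta_-,\theta_+)$, with $|a^{(j)}|\le Q\,(\delta+\mathrm{dist}(\theta,\partial I))^{-j}$ and $k^{-1/2}\le\delta\le1$. Let $\Phi$ have derivatives bounded by $Q$ and satisfy $|\Phi'|+|\Phi''|\ge1/Q$. Then*

$$\Big(\frac k{2\pi}\Big)^{1/2}\!\int ae^{ik\Phi}=\sum_{\Phi'=0}\frac{a\,e^{ik\Phi+\frac{i\pi}4\mathrm{sgn}\,\Phi''}}{|\Phi''|^{1/2}}+O\Big(\frac Qk\sum_\pm\big(\delta+|\Phi'(\theta_\pm)|\big)^{-2}\Big).$$

*Proof.* Put $\mu=\delta+\min|\Phi'(\theta_\pm)|$. If $\mu>2\delta$, use a smooth cutoff to separate the region within $\mu/Q$ of the ends, where $|\Phi'|\ge\mu/4$. Two integrations by parts bound its contribution by $Qk^{1/2}(k\mu)^{-2}\delta^{-1}\le Q/k\mu^2$.

The remaining amplitude satisfies $|a^{(j)}|\le Q\mu^{-j}$. After rescaling $\theta$ by $\mu$, ordinary stationary phase with parameter $k\mu^2$ gives the result. ∎

Let $\Sigma=\partial\Omega\times[0,s]$, and let $\nabla_\Sigma$ comprise the time and arc length derivatives. The next estimate is the hidden regularity bound of [16].

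**Lemma 3.** *Let $V$ be a smooth free wave. Let $u$ be a Dirichlet solution with smooth, compactly supported data that differ from those of $V$ by $\epsilon_0$ in norm. Then*

$$\sup_{[0,s]}\|V-u\|+k^{-1}\|\partial_n(V-u)\|_{L^2(\Sigma)}\le K(1+s)\left(\epsilon_0+k^{-1}\|\nabla_\Sigma V\|_{L^2(\Sigma)}\right).$$

*Proof.* Let $E$ be the largest energy of $V-u$, $X=\|\partial_n(V-u)\|_{L^2(\Sigma)}$ and $Y=\|\nabla_\Sigma V\|_{L^2(\Sigma)}$. The multiplier $\partial_t$ gives $E\le E(0)+KXY$. The multiplier $\mathbf r\cdot\nabla$, together with $\mathbf r\cdot\mathbf n\ge1$, gives $X^2\le K(1+s)E+KY^2$. Both identities are valid because $\Omega$ is convex, so that $u(t)\in H^2$. Combining them proves the lemma. ∎

### 4.3 Propagation along the homoclinic circuits

Let $u[\alpha]$ be the beam with $\Psi=\Psi_u$ and $a=\alpha(x)|dx/d\theta|^{1/2}$, where $\alpha$ is smooth and compactly supported in the local manifold. Write $\|\alpha\|$ for a $C^l$ norm of fixed high order.

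**Proposition.** *Let $s\ge-2$ and $M=(u[\beta]^*|U(s)u[\alpha])$.*

*(a) $|M|\le Qk^{-1/2}\|\alpha\|\|\beta\|$.*

*(b) If $\alpha(0)\beta(0)=0$, then, uniformly for bounded $s$, $\|\alpha\|$ and $\|\beta\|$,*

$$M=e^{-i\pi/4}\Big(\frac{2\pi}k\Big)^{1/2}\Big[\sum_{\rm segments}A_he^{ikS_h}|x\xi|^{1/2}\alpha(x)\beta(\xi)R(s-\ell)+o(1)\Big].$$

*The $A_h$ are as in Theorem 1, and $|A_h|\le Q$ when $\ell_h\le s$.*

*Proof.* For $|s|\le2$, evolve each beam freely for half the time and use (3). Now let $s>2$ and normalize $\|\alpha\|=\|\beta\|=1$.

*Step 1: geometrical optics.* Put $\delta=k^{-1/2}/\eta$, with $\eta=1$ for the moment. Let $\zeta(x)$ be a cutoff on the scale $\delta$ that vanishes within $\delta$ of $Z$ and equals 1 beyond $2\delta$.

Let $V$ be the sum of $u[\alpha]$ and one beam for each later family of Lemma 1. Its phase is continued along the rays. Its amplitude is $\zeta\alpha$ transported as a half-density $a|d\theta|^{1/2}$, with a factor $-1$ at each straight wall and $e^{-3\pi i/2}$ at each arc. By convexity and non-stationary phase, the later beams are negligible in $\Omega$ at $t=0$.

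Lemma 2 applies at every boundary point, by Lemma 1(ii). At a reflection, $|d\cdot d\theta|$ and the tangential component of $\omega$ are unchanged. The stationary terms of the incident and reflected beams therefore cancel, both in $V$ and in $\nabla_\Sigma V$.

Two things remain: the stationary term of $(1-\zeta)\alpha$ at the first reflection, and the remainders. The first is supported on a boundary set of length at most $Q\delta$. In the remainders, $|\Phi'(\theta_\pm)|$ is the distance from the boundary point to a fixed line. The part of $\partial\Omega$ within distance $y$ of that line has length at most $Qy$. Integration gives

$$k^{-1}\|\nabla_\Sigma V\|_{L^1(\Sigma)}\le Qk^{-1/2},\qquad k^{-1}\|\nabla_\Sigma V\|_{L^2(\Sigma)}\le Qk^{-1/4}.\tag{7}$$

For $\eta<1$, the contribution of the remainders to these bounds gains a factor $\eta$.

*Step 2: duality.* Let $w$ be the Dirichlet solution equal to $u[\beta]^*$ at time $s$, and $u$ the one equal to $u[\alpha]$ at time 0. Green's formula gives, up to a negligible initial error,

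$$(w|V-u)_{t=s}=\frac1{2k^2}\int_\Sigma\partial_n\bar w\;\partial_tV.$$

Apply Step 1 backwards in time to $w$, with $\eta=1$. Lemmas 2 and 3 show that $k^{-1}\partial_nw$ is the sum of a function bounded by $Q$ and a function of $L^2$ norm at most $Qk^{-1/4}$. Hence

$$|(w|V-u)_{t=s}|\le\frac Qk\Big(\|\partial_tV\|_{L^1(\Sigma)}+k^{-1/4}\|\partial_tV\|_{L^2(\Sigma)}\Big).\tag{8}$$

By (7) this is at most $Qk^{-1/2}$, although $V-u$ itself is only bounded by $Qk^{-1/4}$.

*Step 3: the overlap.* Evaluate $(w|V)_{t=s}$ by (3) and Lemma 2. The phase is $\Psi-\Psi_s$, which is nondegenerate by Lemma 1(iii). The result is at most $Qk^{-1/2}$, and (a) follows.

Apart from P, the stationary points are the regular segments. At such a point $\Psi-\Psi_s=\ell$ and

$$|\Psi''-\Psi_s''|\,\Big|\frac{d\theta}{dx}\frac{d\theta}{d\xi}\Big|=\frac{\mathcal L_h}{|x\xi|}.$$

By (1), the reflection factors and $e^{ik\ell}$ combine into $(-1)^{N_h}e^{ikS_h}$. This gives the regular terms of (b).

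For fixed $s$ and $\eta$, the remainder is $o(k^{-1/2})$ unless the end of a family lies on the stable manifold. That end is then a singular segment, and the remainder is $O(\eta^2k^{-1/2})$.

*Step 4: rays through the junctions.* Fix $s$ and a small $\eta$, and let $k\to\infty$. The removed amplitude $(1-\zeta)\alpha$ is, to leading order, a sum over $x\in Z$ of $\alpha(x)$ times a *packet*. By this we mean a beam with

$$a=G\big(\sqrt k(\theta-\theta_0)\big),\qquad G\in C_c^\infty,\qquad\Psi=t_0-\mathbf r_0\cdot\omega,$$

where the central ray next reflects at $\mathbf r_0$ at time $t_0$.

Let $q/\sqrt k$ be arc length from $\mathbf r_0$, let $\boldsymbol\tau$ and $\mathbf n$ be the tangent and outer normal there, and let $\kappa_\pm$ be the curvature for $q\gtrless0$. Taylor expansion of (2) gives the boundary value

$$\rho(t_0-t)\,e^{ik(t_0-t)+i\sqrt k\,q\,\boldsymbol\tau\cdot\omega_0}\;\hat G(q\,\boldsymbol\tau\cdot\omega_0^\perp)\;e^{-i\kappa_\pm q^2\,\mathbf n\cdot\omega_0/2},$$

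where $\hat G(y)=(2\pi)^{-1/2}\int G(p)e^{ipy}dp$. The error is $o(k^{-1/2})$ in $L^1$ and $o(k^{-1/4})$ in $L^2$. The same holds for $k^{-1}\nabla_\Sigma$ of the packet, with a constant factor.

For a reflected packet, $\mathbf n\cdot\omega_0$ changes sign. Exact cancellation would require its profile to have Fourier transform $\hat G(\pm y)$ times a factor of modulus one. At a junction this function is not smooth. It lies in $L^1\cap L^2$, however, and can be approximated there arbitrarily well by the transform of a $C_c^\infty$ function.

Choose such an approximation, independent of $k$. Passing to the next reflection point multiplies the profile by a quadratic phase, and we repeat. After these finitely many packets are added to $V$, (7) holds with $Q$ replaced by $O(\eta)+o(1)$. The right side of (8) is then $(O(\eta)+o(1))k^{-1/2}$.

By (3), a packet has negligible overlap with $w$ unless its central ray lies on the stable manifold. In that case its contribution to $M$ is asymptotically a constant times $k^{-1/2}\alpha(x)\beta(\xi)R(s-\ell)e^{ik\ell}$. Thus (b) holds up to $O(\eta)$, with coefficients $A_h(\eta)$ for the singular segments.

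To finish, take $s=\ell$ and let $\alpha$ be a bump around $x\in Z$, narrow enough to isolate one segment. Since $M$ does not depend on $\eta$, the coefficients $A_h(\eta)$ converge as $\eta\to0$. This proves (b).

Such a bump obeys the hypothesis of Lemma 2 on the adjacent intervals whatever its width. Steps 1–3 therefore give $|A_h|\le Q$ in the limit $k\to\infty$. Finally, Step 1 for a single reflection near P gives $U(L)u[\alpha]=u[\Lambda^{-1/2}\alpha(\cdot/\Lambda)]+O(1/k)$, so $A_h$ does not depend on the segment. ∎

### 4.4 Escape from the periodic orbit

We now turn the pulse into a beam on the unstable manifold, in the spirit of [10, 17]. Put

$$\sigma_n=\frac1{\Lambda^{2n}+i},\qquad\alpha_n(x)=\Big(\frac k{2\pi}\Big)^{1/4}(1+i)^{1/2}\Lambda^{n/2}\sigma_n^{1/2}\,e^{-k\sigma_nx^2/2}.$$

Let $\chi$ be an even cutoff supported in $|x|<x_0$ and equal to 1 near 0. The part that stays and the part that escapes at step $n$ are

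$$g_n=u[\chi\alpha_n],\qquad e_n=u\big[(\chi(x/\Lambda)-\chi(x))\,\alpha_n\big].$$

**Lemma 4.** *Up to errors $O(k^{-2/3})$, uniformly in $n$, $m$ and $|s|\le2$,*

$$g=g_0,\qquad U(L)g_{n-1}=g_n+e_n,\qquad(g_m^*|U(s)g_n)=\frac{R(s)}{\sqrt{\cosh(n+m)\lambda L}}.$$

*Proof.* The first identity follows by Taylor expansion at $\theta=0$. The third follows from (3) by stationary phase at $x=0$. There the exponent is $-k(\sigma_n+\sigma_m+i)x^2/2$, and

$$\frac{\sigma_n+\sigma_m+i}{\sigma_n\sigma_m}=i\big(\Lambda^{2(n+m)}+1\big).$$

For the second identity we compare the two beams on the arc. For an amplitude containing $\sigma^{1/2}e^{-k\sigma x^2/2}$, use stationary phase with the complex phase $\Phi+i\sigma x^2/2$ [18, Theorem 7.7.12]. Take the real stationary point $x_c$ as the coordinate on the arc. The critical value is

$$\Phi(x_c)+i\sigma x_c^2/2+\sigma^2F(x_c,\sigma).$$

By mirror symmetry, $F$ and the prefactor are even in $x_c$, and $F(0,\sigma)=0$. Replace $F$ by its quadratic part, and freeze at $x_c=0$ the dependence of the prefactor on $\sigma$, including that entering through $\chi$ and $\rho$. The relative error is $O(k|\sigma|^2x_c^4+|\sigma|x_c^2)$. The Gaussian factor $e^{-ck|\sigma|x_c^2}$ reduces it to $O(1/k)$ times the size of the amplitude.

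To this accuracy, the boundary value is the stationary term of Lemma 2 with the Gaussian replaced by

$$D^{-1/2}e^{-kx_c^2/2D},\qquad D=\sigma^{-1}-2\sqrt2\,i/d,$$

where $d$ is evaluated on the PO. The incident beam has $d=2+\sqrt2$, so $D=\Lambda^{2n-2}+i\Lambda^{-1}$. The reflected beam has $d=\sqrt2-2$, so $D=\Lambda^{2n}+i\Lambda$, which is $\Lambda^2$ times larger. Its $x_c$ is $\Lambda$ times larger.

The two Gaussians therefore coincide, and their prefactors differ by the half-density factor $\Lambda^{-1/2}$. Since $|\alpha_n|\le Kk^{1/4}$, the mismatch on the boundary is $O(k^{-3/4})$.

Its derivatives of order $l$ are $O(k^{l+1})$, so interpolation bounds $k^{-1}\nabla_\Sigma$ of the mismatch by $O(k^{-2/3})$. Lemma 3 and $e^{ikL-3\pi i/2}=1$ complete the proof. ∎

### 4.5 Proof of the theorems

*Proof of Theorem 1.* Iterating Lemma 4 gives

$$U(NL)g=g_N+\sum_{n=1}^NU\big((N-n)L\big)e_n+O\big((N+1)k^{-2/3}\big).\tag{9}$$

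For $0\le t\le2T$, choose $N$ and $N'$ with $|N-N'|\le1$ and $|t-(N+N')L|\le2$. Insert (9) and its time reverse into $C(t)$. Up to $O(Tk^{-2/3})$, the difference $C(t)-C_0(t)$ is the sum of the terms

$$\big(e_m^*\,\big|\,U(t-(n+m)L)\,e_n\big),\qquad n\le N,\quad m\le N',\tag{10}$$

and of the similar terms with one factor replaced by $g_N$ or $g_{N'}^*$.

Put $\mu=t_E/L-n$ and $\nu=t_E/L-m$, so that $k\Lambda^{-2n}=\Lambda^{2\mu}$. On the support of $e_n$ we have $|x|\ge c$. Its amplitude therefore has norm at most $K\exp(-c\Lambda^{2\mu})$.

If $t\le(2-\epsilon)t_E$, then $\mu,\nu\ge c\ln k$ and all the terms (10) are negligible. Together with (4) and $C(-t)=\overline{C(t)}$, this proves (a).

Now let $T-t_E$ be bounded, so that $\mu,\nu\ge-K$. The time in (10) is at most $(\mu+\nu)L+K$. By part (a) of the Proposition, (10) is at most

$$Kk^{-1/2}\exp\big(K5^{\mu+\nu}-c\Lambda^{2\mu}-c\Lambda^{2\nu}\big).\tag{11}$$

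The same bound holds for the terms containing $g_N$. Its amplitude has norm at most $K\Lambda^{K\mu}$, and its partner has $\nu\ge\mu-1$.

A term occurs only when $2T-t\le(\mu+\nu)L+K$. Since $5<\Lambda$, (11) is summable even after multiplication by any power of $\mu+\nu$. Moreover,

$$(f*f)(2T-y)=\int_0^y\sin\frac{\pi p}{2T}\,\sin\frac{\pi(y-p)}{2T}\,dp=\frac{\pi^2y^3}{24T^2}\left[1+O(y^2/T^2)\right].$$

By dominated convergence it suffices to treat bounded $\mu$ and $\nu$. In that range part (b) of the Proposition applies, and

$$\alpha_n(x)=e^{i\pi/8}\pi^{-1/4}|x|^{-1/2}\,\gamma\big(\sqrt k|x|\Lambda^{-n}\big)\,[1+o(1)].\tag{12}$$

A trajectory starting at $x$ enters $e_n$ with weight $\chi(\Lambda^{n-1}x)-\chi(\Lambda^nx)$, and $g_N$ with weight $\chi(\Lambda^Nx)$. These weights add up to $\chi(x)$, which is 1 wherever the Gaussian matters. The same holds at the other end.

The segment of $h$ from $x_h\Lambda^{-n}$ to $\xi_h\Lambda^{-m}$ therefore contributes to $C(t)$ the amount

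$$(2/k)^{1/2}A_he^{ikS_h}\,\gamma\big(\sqrt k|x_h|\Lambda^{-n}\big)\,\gamma\big(\sqrt k|\xi_h|\Lambda^{-m}\big)\,R\big(t-\ell_h-(n+m)L\big).$$

Including negative times, we obtain

$$(\phi|\phi)=\int(f*f)C_0+\frac{\sqrt2\,\pi^2}{12\,k^{1/2}T^2}\Big[\sum_hB_h\,\mathrm{Re}\big(A_he^{ikS_h}\big)+o(1)\Big].\tag{13}$$

In every nonzero term of $B_h$, the product of the two arguments of $\gamma$ exceeds $c\Lambda^{\ell_h/L}$. Hence $B_h\le K\exp(-c\Lambda^{\ell_h/L})$. At most $Q$ orbits have $\ell_h\le s$, each with $|A_h|\le Q$, so the series converges absolutely and uniformly.

Finally $\int(f*f)C_0\sim T\bar C$, and (5) follows from (13) and part (a). ∎

*Proof of Theorem 2.* Insert (9) into $(g_z|U(t)g)$ for $0\le t\le T$, and replace each $U(s)e_n$ by the approximation $V$ of Section 4.3. Lemma 3, (7) and (3) bound each term by $Kk^{-1/4}\exp(K5^\mu-c\Lambda^{2\mu})$. Again only bounded $\mu$ matter.

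For these, Step 4 and Lemma 3 make the error $(O(\eta)+o(1))k^{-1/4}$. By (3), only a beam passing through $z$ contributes. No packet does so, because $h$ is regular.

The Gaussian integral in (3) has exponent $-k\beta_z(1+i)(\theta-\theta_z)^2/2$. Its phase $e^{-i\pi/8}$ cancels the phase in (12). With $f(T-y)\sim\pi y/2T$, positive times contribute to $(g_z|\phi)$ a positive constant times

$$\frac1{k^{1/4}T}\sum_n\gamma\big(\sqrt k|x_h|\Lambda^{-n}\big)\int R(t-nL)\,(T-t)_+\,dt.$$

By time reversal, negative times give the same expression with $\xi_h$ in place of $x_h$, with $R(t-\ell_h-nL)$, and with another positive constant. That wave has traversed the circuit backwards, so it carries the extra factor $e^{-i(kS_h-\pi N_h)}$. Adding the two parts and dividing the squared modulus by $(\phi|\phi)\sim T\bar C$ gives (6). ∎

## 5 Conclusions

Equations (5) and (6) turn the two observations of [6] into asymptotic laws with controlled remainders. At a regular homoclinic point the modulation is of relative order one, with its maximum at quantization. On the PO its scale is $k^{-1/2}(\ln k)^{-3}$, and every homoclinic orbit enters the sum. Diffraction contributes at this order only through orbits that hit a junction, and it does so at their geometrical actions.

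The mechanism on the PO differs from the one proposed in [6]. By Theorem 1(a), no homoclinic wave reaches the probe at P for $T\le(2-\epsilon)t_E$, a range that contains both times used there. The modulation enters through the norm (13), where the forward and backward halves of the scar function overlap along the circuit. A quantized regular circuit increases the norm, and so lowers $H(\mathrm P)$. This statement concerns large $k$, and makes no claim about the data of [6], which have $k<160$ and use a tube function and a boundary probe.

Three points remain open:

- At $T=1.5\,t_E$ we control the amplitude at P but not the norm.
- The coefficients of singular orbits are shown to exist and are bounded, but are not given in closed form.
- Cancellation in (5) between distinct orbits that share a frequency is not excluded.
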